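\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{setspace}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\N{\mathbf{N}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}

\numberwithin{equation}{section}

\begin{document}

\title{Sum-free subsets of F{\o}lner sets via the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\onehalfspace

\begin{abstract}
Eberhard proved that along a multiplicative F{\o}lner sequence in $\N$ the largest $k$-sum-free subsets have relative size at most $1/(k+1)+o(1)$. We give a short self-contained proof by moving the problem to $\Q$, where a Kneser-type inequality with a two-paragraph proof takes the place of the theorems of {\L}uczak--Schoen and Szemer\'edi.
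\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $k\geq 2$. For a subset $A$ of an abelian group write $jA$ for the $j$-fold sumset $A+\cdots+A$, and say that $A$ is \emph{$k$-sum-free} if $kA$ and $A$ are disjoint. Erd\H{o}s~\cite{erdos} observed that among any $n$ positive integers one can find at least $n/(k+1)$ forming a $k$-sum-free set: choose $x\in\R/\Z$ at random, and keep those $a$ for which $ax$ falls in the $k$-sum-free arc $(\frac{1}{k^2-1},\frac{k}{k^2-1})$, whose length is $1/(k+1)$.

Eberhard~\cite{eberhard} showed that no larger constant is possible, and that any set which is nearly invariant under dilation witnesses this. Write $a\cdot F=\{ax:x\in F\}$. Finite nonempty sets $F_m\subset\N$ form a \emph{F{\o}lner sequence in $(\N,\cdot)$} if
\[
	|(a\cdot F_m)\triangle F_m| = o(|F_m|)\quad\text{as }m\to\infty
\]
for each $a\in\N$. One may take $F_m$ to be the set of divisors of $m!$, for instance. The purpose of this note is to give a simpler proof of Eberhard's theorem.

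\begin{maintheorem}[\cite{eberhard}]\label{thm:main}
Let $(F_m)$ be a F{\o}lner sequence in $(\N,\cdot)$. Then every $k$-sum-free subset of $F_m$ has size at most $(1/(k+1)+o(1))|F_m|$.
\end{maintheorem}

The idea is to work in $\Q$. A dense $k$-sum-free subset of $\N$ can be periodic, like the odd numbers when $k=2$, and the difficulty in earlier proofs lies in showing that this is the only way to exceed density $1/(k+1)$. Since $\Q$ is divisible it has no nontrivial periodic sets, and we only need an inequality. We prove that inequality in Section~\ref{sec:kneser}. In Section~\ref{sec:proof} we turn $k$-sum-free subsets of the $F_m$ into an equally dense $k$-sum-free subset $A$ of $\Q$, and conclude by noting that $kA$ is disjoint from $A$ and at least $k$ times as dense. The only outside tools are weak compactness of probability measures, Fatou's lemma, and limits along an ultrafilter.

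The optimality of Erd\H{o}s's constant for $k=2$ was first proved by Eberhard, Green, and Manners~\cite{EGM}, using the arithmetic regularity lemma. Both proofs of Theorem~\ref{thm:main} in~\cite{eberhard} rest on the structure theorem of {\L}uczak and Schoen~\cite{luczakschoen} for $k$-sum-free subsets of $\N$ of upper density above $1/(k+1)$. The first quotes it, and the second derives a finitary form of it from Szemer\'edi's theorem. Jing and Wu~\cite{jingwu} extended Theorem~\ref{thm:main} to $(k,\ell)$-sum-free sets by generalising that structure theorem. Our proof uses none of these results, but it does keep the averaging argument of~\cite[Section~3]{eberhard}. Like the proof given there it yields no rate for the $o(1)$. Eberhard's second proof is effective, and for $k=2$ Zhang~\cite{zhang} has recently constructed sets of $n$ integers whose sum-free subsets have size at most $n/3+O(n/\log n)$.

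\section{A Kneser inequality for the rationals}\label{sec:kneser}

By a \emph{mean} we shall understand a finitely additive, translation-invariant probability measure defined on all subsets of $\Q$.

The following lemma is modelled on Kneser's sumset inequalities~\cite{kneser53,kneser56}, and its statement can be extracted from Griesmer's much more general inverse theorem for means~\cite{griesmer}. We prove it directly, combining Dyson's $e$-transform~\cite{dyson}, which was also Kneser's tool, with the pigeonhole argument familiar from Poincar\'e recurrence.

\begin{lemma}\label{lem:kneser}
Let $\mu$ be a mean, and let $X,A\subset\Q$ be nonempty sets such that $X+A-A\neq\Q$. Then
\[
	\mu(X+A)\geq\mu(X)+\mu(A).
\]
\end{lemma}
\begin{proof}
Suppose instead that $\mu(X)+\mu(A)\geq\mu(X+A)+2/n$ for some $n\in\N$. Consider the pairs $(Y,B)$ of nonempty subsets of $\Q$ such that
\[
	B\subset A,\qquad Y+B\subset X+A,\qquad \mu(Y)+\mu(B)=\mu(X)+\mu(A).
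\]
One such pair is $(X,A)$. Fix one for which $\mu(B)$ exceeds its infimum by less than $1/n^2$. If a translate $B+e$ meets $Y$, then
\[
	Y'=Y\cup(B+e),\qquad B'=B\cap(Y-e)
\]
is another such pair. Indeed $B'$ is a nonempty subset of $B$; both $Y+B'$ and $(B+e)+B'$ lie in $Y+B$; and $\mu(Y')+\mu(B')=\mu(Y)+\mu(B)$ by inclusion-exclusion and invariance. Hence $\mu(B)-\mu(B')<1/n^2$, which is to say that
\begin{equation}\label{eq:absorb}
	\mu((B+e)\setminus Y)<1/n^2\quad\text{whenever }B+e\text{ meets }Y.\tag{$\ast$}
\end{equation}

Since $\mu(Y)\leq\mu(Y+B)\leq\mu(X+A)$, we have $\mu(B)\geq 2/n$. Let $t\in\Q$. Some two of the translates $B+t,\dots,B+nt$ overlap in measure at least $1/n^2$, for otherwise their union would have measure at least $2-\binom{n}{2}/n^2>1$. Thus
\[
	\mu(B\cap(B+jt))\geq 1/n^2\quad\text{for some }j\in\{1,\dots,n-1\}.
\]
Now if $B+e$ meets $Y$ then by~\eqref{eq:absorb} the set $(B+e)\cap(B+e+jt)$ is too large to avoid $Y$, so $B+e+jt$ meets $Y$ as well. Repeating this step $n!/j$ times shows that $B+e+n!t$ meets $Y$. But some translate of $B$ meets $Y$, and $n!t$ is an arbitrary rational, so every translate of $B$ meets $Y$. In other words $Y-B=\Q$. It follows that $X+A-A\supset Y+B-B=\Q$, contrary to hypothesis.
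\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $S_m$ be a largest $k$-sum-free subset of $F_m$, and let $\delta=\limsup|S_m|/|F_m|$. We must show that $\delta\leq 1/(k+1)$. A subsequence of a F{\o}lner sequence is again F{\o}lner, so we are free to suppose that $|S_m|/|F_m|\to\delta$.

Our first lemma is the random dilation and Fatou argument of~\cite[Section~3]{eberhard}, carried out in $\Q$ rather than $\N$. A weak limit, as in Furstenberg's correspondence principle, replaces the Loeb measure used there.

\begin{lemma}\label{lem:transfer}
There exist a $k$-sum-free set $A\subset\Q$ and a mean $\mu$ with $\mu(A)\geq\delta$.
\end{lemma}
\begin{proof}
Pick $x\in F_m$ uniformly at random, and form the random $k$-sum-free set
\[
	A_m=\{r\in\Q: rx\in S_m\}.
\]
If $r=a/b$ with $a,b\in\N$ then $|(r\cdot F_m)\triangle F_m|=|(a\cdot F_m)\triangle(b\cdot F_m)|=o(|F_m|)$, so
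\[
	\P(r\in A_m)=\frac{|S_m\cap(r\cdot F_m)|}{|F_m|}\longrightarrow\delta.
\]
The $k$-sum-free sets form a closed subset of the compact metrisable space $\{0,1\}^{\Q}$, so along a subsequence $A_m$ converges in law to a random $k$-sum-free set $A$. The condition $r\in A$ is both open and closed, and therefore $\P(r\in A)=\delta$ for every positive rational $r$.

For $C\subset\Q$ let $d_n(C)$ be the proportion of the numbers $i/n!$, $1\leq i\leq n\cdot n!$, which belong to $C$. Then $\E\, d_n(A)=\delta$ for every $n$, and as $0\leq d_n\leq 1$ Fatou's lemma gives
\[
	\E\Big(\limsup_{n\to\infty}d_n(A)\Big)\geq\delta.
\]
Fix an outcome $A$ with $\limsup d_n(A)\geq\delta$, take a nonprincipal ultrafilter $p$ on $\N$ along which $d_n(A)$ tends to this upper limit, and put $\mu(C)=\lim_{n\to p}d_n(C)$. This is a finitely additive probability measure with $\mu(A)\geq\delta$. It is translation-invariant because, for each $t\in\Q$, we have $|d_n(C+t)-d_n(C)|\leq|t|/n$ as soon as $n!t$ is an integer.
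\end{proof}

\begin{lemma}\label{lem:bound}
If $A\subset\Q$ is $k$-sum-free and $\mu$ is a mean then $\mu(A)\leq 1/(k+1)$.
\end{lemma}
\begin{proof}
We may assume that $A$ is nonempty. For $1\leq j<k$ the set $kA-A$ contains a translate of $jA+A-A$, and it does not contain $0$, so $jA+A-A\neq\Q$. Lemma~\ref{lem:kneser} therefore gives $\mu((j+1)A)\geq\mu(jA)+\mu(A)$. By induction $\mu(kA)\geq k\mu(A)$, and since $A$ and $kA$ are disjoint,
\[
	1\geq\mu(A)+\mu(kA)\geq(k+1)\mu(A).\qedhere
\]
\end{proof}

Together the two lemmas give $\delta\leq 1/(k+1)$, which proves Theorem~\ref{thm:main}.

\section{Final remarks}

Lemma~\ref{lem:transfer} uses only that being $k$-sum-free is a closed, dilation-invariant condition. Two known variants of Theorem~\ref{thm:main} thus need nothing more than a new version of Lemma~\ref{lem:bound}.

Suppose first that $A$ is nonempty and \emph{$(k,\ell)$-sum-free}, meaning that $kA\cap\ell A=\emptyset$, where $k>\ell\geq 1$. Arguing as before with $kA-\ell A$ in place of $kA-A$, we get $\mu(jA)\geq j\mu(A)$ for all $j\leq k$, and so $1\geq\mu(kA)+\mu(\ell A)\geq(k+\ell)\mu(A)$. This recovers the bound $1/(k+\ell)+o(1)$ of Jing and Wu~\cite{jingwu}.

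Suppose next that $A$ is nonempty and \emph{strongly $k$-sum-free}, meaning that it is disjoint from each of $2A,\dots,kA$. Put $X_j=A\cup 2A\cup\cdots\cup jA$. For $1\leq j<k$ the set $X_{j+1}$ is the disjoint union of $A$ and $X_j+A$. In particular $0\notin X_j+A-A$, so Lemma~\ref{lem:kneser} gives $\mu(X_{j+1})\geq\mu(X_j)+2\mu(A)$. Hence $1\geq\mu(X_k)\geq(2k-1)\mu(A)$, and we obtain the bound $1/(2k-1)+o(1)$ stated at the end of~\cite{eberhard}.

\begin{thebibliography}{EGM14}

\bibitem[Dys45]{dyson}
F.~J. Dyson, A theorem on the densities of sets of integers, \emph{J. London Math. Soc.} 20 (1945), 8--14.

\bibitem[Ebe15]{eberhard}
S.~Eberhard, F{\o}lner sequences and sum-free sets, \emph{Bull. Lond. Math. Soc.} 47 (2015), 21--28; arXiv:1401.6390.

\bibitem[EGM14]{EGM}
S.~Eberhard, B.~Green, and F.~Manners, Sets of integers with no large sum-free subset, \emph{Ann. of Math. (2)} 180 (2014), 621--652.

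\bibitem[Erd65]{erdos}
P.~Erd\H{o}s, Extremal problems in number theory, in \emph{Proc. Sympos. Pure Math., Vol. VIII}, Amer. Math. Soc., 1965, 181--189.

\bibitem[Gri26]{griesmer}
J.~T. Griesmer, Kneser- and Jin-type inverse theorems in discrete abelian groups, arXiv:2602.19014 (2026).

\bibitem[JW20]{jingwu}
Y.~Jing and S.~Wu, The largest $(k,\ell)$-sum-free subsets, arXiv:2001.05632 (2020).

\bibitem[Kne53]{kneser53}
M.~Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen, \emph{Math. Z.} 58 (1953), 459--484.

\bibitem[Kne56]{kneser56}
M.~Kneser, Summenmengen in lokalkompakten abelschen Gruppen, \emph{Math. Z.} 66 (1956), 88--110.

\bibitem[{\L}S97]{luczakschoen}
T.~{\L}uczak and T.~Schoen, On infinite sum-free sets of natural numbers, \emph{J. Number Theory} 66 (1997), 211--224.

\bibitem[Zha26]{zhang}
X.~Zhang, A logarithmic saving in the sum-free subset problem, arXiv:2611.31828 (2026).

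\end{thebibliography}

\end{document}
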